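\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,thm-restate,mathtools,enumerate}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newcommand{\Ri}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Class}{\mathfrak M}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\FillRad}{FillRad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

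\title[The Exact Range of Latschev's Theorem]{The Exact Range of Latschev's Theorem: Optimal Conditions for Manifold Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Latschev's theorem recovers the homotopy type of a closed Riemannian manifold from the Vietoris--Rips complex of any Gromov--Hausdorff close metric space, provided that the scale and the noise are small. Several explicit sufficient conditions are known. We give a necessary and sufficient one. For $n$--manifolds with sectional curvature at most $\kappa$ and injectivity radius at least $\iota$, where $\iota\leq\pi/\sqrt\kappa$ if $\kappa>0$, we determine all scales and noise levels at which reconstruction is guaranteed. The admissible scales go beyond the convexity radius, and they yield a sharp form of Hausmann's theorem and a sharp lower bound on the filling radius. We also show that the curvature hypothesis can be dropped at the price of a constant depending on the dimension. Finally, we solve the corresponding problem for Hausdorff close samples of Euclidean submanifolds. There, the largest ratio of noise to reach that can be tolerated in all dimensions is $0.1382\ldots$
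\end{abstract}

\maketitle

\section{Introduction}
The \emph{Vietoris--Rips complex} $\Ri_\beta(S)$ turns a metric space $S$ and a scale $\beta>0$ into a simplicial complex: a finite subset of $S$ spans a simplex exactly when all of its pairwise distances are below $\beta$.

When $S$ is a noisy sample of an unknown manifold $\M$, one hopes that $\Ri_\beta(S)$ has the homotopy type of $\M$. This requires a scale that is large compared with the noise and small compared with the geometry of $\M$. The present paper determines exactly how large and how small.

\subsection{Motivation}
Hausmann \cite{Hausmann} proved that $\Ri_\beta(\M)\simeq\M$ for a closed Riemannian manifold $\M$ and small $\beta$. Latschev \cite{Latschev} showed that the conclusion survives when $\M$ is replaced by a metric space $S$ that is close enough in the Gromov--Hausdorff distance. Majhi \cite{Majhi} made this effective: $\Ri_\beta(S)\simeq\M$ as soon as
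\begin{equation}\label{eqn:majhi}
d_{GH}(\M,S)<\eps,\qquad \eps\leq\frac{\beta}{14},\qquad
\beta+2\eps<\min\Big\{\rho(\M),\frac{\pi}{4\sqrt\kappa}\Big\}.
\end{equation}
Here $\rho(\M)$ is the convexity radius, $\kappa$ bounds the sectional curvatures from above, and the term involving $\kappa$ is omitted when $\kappa\leq0$. The same paper treats Hausdorff close samples of a Euclidean submanifold in terms of its reach.

Conditions such as \eqref{eqn:majhi} are only sufficient. They leave open which pairs $(\beta,\eps)$ really guarantee reconstruction, and whether a curvature bound is needed at all.

\subsection{Related Work}
Komendarczyk, Majhi, and Tran \cite{KMT} extended \eqref{eqn:majhi} to spaces of curvature bounded above. The strongest Latschev-type result known to us is due to Oudot and Waas \cite{OW}. Their theorem also covers singular spaces and filtrations by functions. In the unfiltered case it requires
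\begin{equation}\label{eqn:OW}
\beta+2\eps\leq\min\Big\{\rho(\M),\frac{\pi}{2\sqrt\kappa}\Big\},\qquad
\mathcal J\cdot(\beta+2\eps)\leq\beta-2\eps,
\end{equation}
where $\mathcal J$ is the Jung constant of $\M$, the supremum of the ratio of circumradius to diameter over sets of diameter less than $\beta+2\eps$. Bounds on $\mathcal J$ come from the Jung theorems of Dekster \cite{Dekster} and of Lang and Schroeder \cite{LS}. All of these reconstruction results stop at the convexity radius.

In the absence of noise, larger scales have been reached. The optimal range in Hausmann's theorem is known for the circle \cite{AA} and for round spheres \cite{LMO}. M\'emoli and Wang \cite{MW} recently proved that $\Ri_\beta(\M)\simeq\M$ up to the first positive Clarke critical value of the diameter function. They show that this value is at least $\rho(\M)$, and they compute it for round spheres.

For Euclidean samples, Niyogi, Smale, and Weinberger \cite{NSW} gave conditions for \v Cech complexes, and tight conditions for these were found by Attali et al.\ \cite{Tight}. For Vietoris--Rips complexes, Attali, Lieutier, and Salinas \cite{ALS} allow a ratio of Hausdorff distance to reach of about $0.034$, and Kim et al.\ \cite{Kim} raise it to about $0.079$. The latter paper also shows that its upper bound on the scale is tight in ambient dimension at most two. We use one of its geometric results in Section~\ref{sec:euclidean}.

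\subsection{Our Contribution}
Fix $n\geq1$, $\kappa\in\R$, and $\iota>0$, with $\iota\leq\pi/\sqrt\kappa$ if $\kappa>0$. Let $\Class(n,\kappa,\iota)$ be the class of closed, connected Riemannian $n$--manifolds with sectional curvatures at most $\kappa$ and injectivity radius at least $\iota$. Every closed, connected manifold lies in such a class. Put
\[
j_n=\sqrt{\frac{n}{2(n+1)}},\qquad
\theta_n=\arccos\Big(\frac{-1}{n+1}\Big),\qquad
\Lambda=\begin{cases}2\iota/3,&\kappa\leq0,\\
\min\{2\iota/3,\ \theta_n/\sqrt\kappa\},&\kappa>0.\end{cases}
\]
Let $J(b)$ be the circumradius of the regular $n$--simplex of side $b$ in the model space of curvature $\kappa$; see \eqref{eqn:J}. For $\kappa=0$ it equals $j_nb$. Our main result is proved in Section~\ref{sec:abstract}.

\begin{restatable*}[Optimal Reconstruction under Gromov--Hausdorff Distance]{theorem}{ghthm}\label{thm:gh}
For $\beta,\eps>0$, the following are equivalent.
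\begin{enumerate}[(a)]
\item $\beta+2\eps\leq\Lambda$ and $J(\beta+2\eps)\leq\beta-2\eps$.
\item $|\Ri_\beta(S)|\simeq\M$ for every $\M\in\Class(n,\kappa,\iota)$ and every compact metric space $S$ with $d_{GH}(\M,S)<\eps$.
\end{enumerate}
If \textup{(a)} fails, then some $\M\in\Class(n,\kappa,\iota)$ of constant curvature admits finite metric spaces $S$ with $d_{GH}(\M,S)<\eps$ for which the total $\Z_2$--Betti number of $\Ri_\beta(S)$ is arbitrarily large.
\end{restatable*}

Within the range of scales \eqref{eqn:OW}, the sufficiency of the second inequality in (a) is essentially due to Oudot and Waas. What is new is the larger range, in which the balls involved need not be convex, and the necessity of both inequalities. Since $\inj(\M)\geq2\rho(\M)$ and $\theta_n>\pi/2$, the limit $\rho(\M)$ is raised to at least $\frac43\rho(\M)$, and the limit $\pi/(2\sqrt\kappa)$ to $\theta_n/\sqrt\kappa$. For $\kappa=0$ the optimal value of $\eps/\beta$ is $(1-j_n)/(2+2j_n)$, which decreases from $1/6$ to $(3-2\sqrt2)/2$ as $n$ grows. The noiseless case gives sharp bounds for Hausmann's theorem and for the filling radius (Corollary~\ref{cor:hausmann}).

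Our second result removes the curvature hypothesis from \eqref{eqn:majhi}. For surfaces it keeps the constant $1/14$.

\begin{restatable*}[Reconstruction without a Curvature Bound]{theorem}{freethm}\label{thm:free}
Let $\M$ be a closed, connected Riemannian $n$--manifold, and let $S$ be a compact metric space. If
\[
d_{GH}(\M,S)<\eps\leq\frac{\beta}{2^{n+2}-2}\qquad\text{and}\qquad\beta+2\eps\leq\rho(\M),
\]
then $|\Ri_\beta(S)|\simeq\M$.
\end{restatable*}

Some dependence on $n$ is unavoidable here (Remark~\ref{rem:dimension}), but we do not claim that this constant is optimal. Section~\ref{sec:euclidean} gives the exact answer in the Euclidean setting.

\begin{restatable*}[Optimal Reconstruction under Hausdorff Distance]{theorem}{hthm}\label{thm:h}
For $n\geq1$ and $\tau,\beta,\eps>0$, the following are equivalent.
\begin{enumerate}[(a)]
\item $j_{n+1}\beta\leq\tau-\eps$ and $r+\eps\leq\beta$, where $r>0$ is given by
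\[
r^2=\tau^2+(\tau-\eps)^2-2\tau\sqrt{(\tau-\eps)^2-j_n^2\beta^2}.
\]
\item $|\Ri_\beta(S)|\simeq\M$ for every $d$, every closed, connected, smooth $n$--dimensional submanifold $\M\subset\R^d$ of reach at least $\tau$, and every compact $S\subset\R^d$ with $d_H(\M,S)<\eps$.
\end{enumerate}
\end{restatable*}

For instance, $\eps=0.138\,\tau$ and $\beta=0.88\,\tau$ work in every dimension. Section~\ref{sec:prelim} collects the background that we need, and the Appendix contains the proofs of four auxiliary statements.

\section{Preliminaries}\label{sec:prelim}
We refer to \cite{Bjorner} for combinatorial topology and to \cite{Petersen} for comparison geometry.

\subsection{Metric Spaces}
The open ball of radius $r$ about $x$ is written $\B(x,r)$, and $d_H$ is the Hausdorff distance. A \emph{correspondence} between metric spaces $X$ and $Y$ is a subset of $X\times Y$ that projects onto both factors. Its \emph{distortion} is the supremum of $|d_X(x,x')-d_Y(y,y')|$ over its elements $(x,y)$ and $(x',y')$.

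\begin{definition}[Gromov--Hausdorff Distance]
The number $d_{GH}(X,Y)$ is half the infimum of the distortions of all correspondences between $X$ and $Y$.
\end{definition}

\subsection{Simplicial Complexes}
The realization $|\K|$ of a simplicial complex $\K$ carries the weak topology; the metric topology gives the same homotopy type. A \emph{flag complex} is one in which every finite set of pairwise adjacent vertices is a simplex. Vietoris--Rips complexes are flag complexes. The \emph{closed star} $\St(\sigma)=\{\omega\in\K:\omega\cup\sigma\in\K\}$ of a simplex is a cone, hence contractible, and it shrinks as $\sigma$ grows.

\subsection{Barycentric Subdivision and Carriers}
The simplices of the barycentric subdivision $\sd\K$ are the chains $\sigma_0\subsetneq\dots\subsetneq\sigma_l$ of simplices of $\K$. We identify $|\sd\K|$ with $|\K|$, so that such a chain lies in $|\sigma_l|$. Passing to a face of a chain can only enlarge its first term $\sigma_0$.

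A \emph{contractible carrier} assigns to each simplex of a complex a contractible subspace of a space $Y$, monotonically with respect to inclusion. A continuous map to $Y$ is \emph{carried} if it sends each closed simplex into the assigned subspace. The \emph{carrier lemma} \cite[Lemma 10.1]{Bjorner} states that carried maps exist and that any two are homotopic. Contractible spaces are non-empty by convention.

\subsection{Riemannian Manifolds}
All manifolds are closed and connected. We write $d$ for the Riemannian distance and $\inj(\M)$ for the injectivity radius. A set is \emph{convex} if any two of its points are joined by a unique minimizing geodesic of $\M$ and this geodesic stays in the set.

\begin{definition}[Convexity Radius]
The number $\rho(\M)$ is the supremum of those $r$ for which every open ball of radius less than $r$ is convex.
\end{definition}

One always has $2\rho(\M)\leq\inj(\M)$, with equality for round spheres and in nonpositive curvature \cite{Dibble}. Let $\sn(t)$ denote $\sin(\sqrt\kappa\,t)/\sqrt\kappa$, $t$, or $\sinh(\sqrt{-\kappa}\,t)/\sqrt{-\kappa}$, according as $\kappa$ is positive, zero, or negative. For $0<b\leq\Lambda$, the circumradius $J(b)$ is the least positive solution of
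\begin{equation}\label{eqn:J}
\sn(J(b))=2j_n\sn(b/2).
\end{equation}
The function $J$ is continuous and increasing, and $b/2\leq J(b)<b$. For $\kappa>0$, substitution gives $J(\theta_n/\sqrt\kappa)=(\pi-\theta_n)/\sqrt\kappa$. Consequently,
\begin{equation}\label{eqn:Jbounds}
J(b)<\frac{\pi}{2\sqrt\kappa}\quad\text{and}\quad b+J(b)\leq\frac{\pi}{\sqrt\kappa}
\qquad(\kappa>0,\ 0<b\leq\Lambda).
\end{equation}

The next two facts are standard. Their short proofs are in the Appendix.

\begin{proposition}[Short Triangles]\label{prop:hinge}
Let $\M\in\Class(n,\kappa,\iota)$, and let $y,x,x'$ be the vertices of a triangle of minimizing geodesics with perimeter less than $2\iota$. Then the side $xx'$ lies in $\B(y,\iota)$. Moreover, $d(x,x')$ is at least the third side of the triangle in the model space of curvature $\kappa$ that has the same two sides and the same angle at $y$.
\end{proposition}

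\begin{proposition}[Topological Helly Theorem]\label{prop:helly}
Consider finitely many open subsets of an $n$--manifold $\M$ such that the intersection of any one or more of them is empty or contractible. They have a common point if any $n+2$ of them do. If they do not cover $\M$, it suffices that any $n+1$ of them do.
\end{proposition}

\section{Abstract Manifold Reconstruction}\label{sec:abstract}
The plan is to attach to each simplex of $\Ri_\beta(S)$ a contractible intersection of balls in $\M$. We first establish the contractibility, then derive the homotopy equivalence, and finally construct the counterexamples.

\subsection{Jung's Theorem beyond the Convexity Radius}
Jung's theorem says that certain balls have a common point. We need their intersection to be contractible, even when the balls are not convex. The proof uses critical point theory for distance functions in the manner of Grove and Shiohama \cite{GS}.

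\begin{proposition}[Intersections of Balls]\label{prop:balls}
Let $\M\in\Class(n,\kappa,\iota)$, $0<b\leq\Lambda$, and $r=J(b)$. If $A\subset\M$ is finite and non-empty with $\diam A<b$, then $U=\bigcap_{x\in A}\B(x,r)$ is contractible.
\end{proposition}

\begin{proof}
Put $f(y)=\max_{x\in A}d(y,x)$ and $R=\max\{r,\diam A\}$. Then $U=\{f<r\}$ and $R<b\leq2\iota/3$. Call $x\in A$ \emph{active} at $y$ if $d(y,x)=f(y)$. If $0<f(y)<\iota$ and $x$ is active at $y$, then $d(\cdot,x)$ is smooth near $y$. Its gradient there is $-u_x$, where $u_x$ is the unit vector pointing to $x$.

\smallskip\noindent\emph{Step 1: if $t=f(y)$ lies in $[r,R]$, then $0$ is not in the convex hull of the active vectors $u_x$.}
Otherwise, Carath\'eodory's theorem gives a convex combination $\sum\lambda_iu_i=0$ of at most $n+1$ of them. Let $\mu$ be the least inner product of two of the $u_i$. Then
\[
0=\norm{\textstyle\sum\lambda_iu_i}^2\geq\textstyle\sum\lambda_i^2+\mu\big(1-\sum\lambda_i^2\big),
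\qquad \frac1{n+1}\leq\sum\lambda_i^2<1,
\]
so $\mu\leq-1/n$. Thus two active points $x,x'$ make an angle $\alpha$ at $y$ with $\sin(\alpha/2)\geq1/(2j_n)$. The triangle $yxx'$ has perimeter at most $3R<2\iota$. By Proposition~\ref{prop:hinge}, the base $\ell$ of the isosceles model triangle satisfies $\ell\leq d(x,x')<b$. Since $\sn(\ell/2)=\sn(t)\sin(\alpha/2)$, we obtain
\[
\sn(t)\leq2j_n\sn(\ell/2)<2j_n\sn(b/2)=\sn(r).
\]
For $\kappa\leq0$ this contradicts $t\geq r$. For $\kappa>0$ it contradicts $r\leq t<b\leq\pi/\sqrt\kappa-r$, which holds by \eqref{eqn:Jbounds}.

\smallskip\noindent\emph{Step 2: a flow that pushes $\{f\leq R\}$ into $U$.}
By Step 1, at each point $y$ of the compact set $C=\{r\leq f\leq R\}$ some vector has positive inner product with every active $u_x$. A smooth extension of this vector keeps the property near $y$, because a point inactive at $y$ is inactive nearby. A partition of unity now gives a smooth vector field $V$ on $\M$, supported in $\{0<f<\iota\}$, such that $\langle V,u_x\rangle\geq0$ for active $x$ on its support and $\langle V,u_x\rangle\geq c>0$ for active $x$ on $C$.

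Along the flow $\Phi_t$ of $V$, the function $f$ never increases, and on $C$ it decreases at rate at least $c$. Fix $T>(R-r)/c$. Then $\Phi_t(U)\subset U$ for $t\geq0$, and $\Phi_T(\{f\leq R\})\subset U$. Since $A\subset\{f\leq R\}$, the set $U$ is non-empty.

\smallskip\noindent\emph{Step 3: $U$ contracts within $\{f\leq R\}$.}
Fix $x_0\in A$. For $y\in U\setminus\{x_0\}$, let $\gamma:[0,L]\to\M$ be the minimizing geodesic from $y$ to $x_0$, so that $L<r<\iota$. Let $x\in A$. We claim that $d(x,\gamma(t))\leq R$ for all $t$. This holds at both endpoints. The triangle $xyx_0$ has perimeter less than $2\iota$, so $\gamma$ lies in $\B(x,\iota)$, where the Hessian comparison theorem applies.

If $\kappa\leq0$, then $d(x,\gamma(t))^2$ is convex and the claim follows. If $\kappa>0$, rescale so that $\kappa=1$. The function $v(t)=\cos d(x,\gamma(t))$ satisfies $v''+v\leq0$, and $L<r<\pi/2$ by \eqref{eqn:Jbounds}. Hence
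\[
v(t)\geq\frac{\sin(L-t)}{\sin L}\,v(0)+\frac{\sin t}{\sin L}\,v(L).
\]
The two coefficients lie in $[0,1]$ and have sum at least $1$. If $\cos R\geq0$, this gives $v(t)\geq\cos R$. If $\cos R<0$, the first term is non-negative because $v(0)>\cos r>0$, and the second is at least $\cos R$. The claim follows in both cases.

\smallskip
The geodesics to $x_0$ depend continuously on $y\in U$. Composing the contraction along them with $\Phi_T$ shows that $\Phi_T|_U$ is null-homotopic within $U$. The flow also joins $\Phi_T|_U$ to the identity within $U$.
\end{proof}

\subsection{Homotopy Equivalence}
The following lemma is a variant of the nerve theorem. It asks nothing about the intersections that do not correspond to simplices of $\Ri_\beta(S)$.

\begin{lemma}[Reconstruction]\label{lem:rec}
Let $X$ be a compact metric space, $S$ a metric space, $\phi:X\to S$ any map, and $\beta,\eta>0$. Let $\{U_s\}_{s\in S}$ be open subsets of $X$, and write $U_\sigma=\bigcap_{s\in\sigma}U_s$. Assume that
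\begin{enumerate}[(i)]
\item $U_\sigma$ is contractible for every $\sigma\in\Ri_\beta(S)$;
\item $\B(x,\eta)\subset U_{\phi(x)}\subset\B(x,\beta-\eta)$ for every $x\in X$;
\item $d_S(s,\phi(x))<\beta$ whenever $U_s$ meets $\B(x,\eta)$;
\item every continuous self-map of $X$ that moves each point by less than $\beta$ is homotopic to the identity.
\end{enumerate}
Let $\{\chi_i\}$ be a partition of unity subordinate to a finite cover of $X$ by balls $\B(x_i,\eta)$. Then $g(y)=\sum_i\chi_i(y)\phi(x_i)$ defines a homotopy equivalence $g:X\to|\Ri_\beta(S)|$.
\end{lemma}

\begin{proof}
Let $\K=\Ri_\beta(S)$ and $\omega(y)=\{\phi(x_i):\chi_i(y)>0\}$. By (ii), $y\in U_s$ for all $s\in\omega(y)$. By (iii), each vertex of $\omega(y)$ is at distance less than $\beta$ from every $s$ with $y\in U_s$. Therefore $\omega(y)\in\K$, so that $g$ is well defined and continuous. For the same reason,
\begin{equation}\label{eqn:star}
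g(U_\sigma)\subset|\St(\sigma)|\qquad\text{for all }\sigma\in\K.
\end{equation}

By (i), assigning $U_{\sigma_0}$ to the chain $\sigma_0\subsetneq\dots\subsetneq\sigma_l$ is a contractible carrier on $\sd\K$. Let $F:|\K|\to X$ be a map carried by it. Assigning $|\St(\sigma_0)|$ to the same chain is another contractible carrier. It carries $g\circ F$ by \eqref{eqn:star}, and it carries the identity because $\sigma_l\in\St(\sigma_0)$. Hence $g\circ F\simeq\mathrm{id}$.

Now let $y\in X$. The point $g(y)$ lies in a chain of faces of $\omega(y)$. So $F(g(y))\in U_{\phi(x_i)}$ for some $i$ with $\chi_i(y)>0$. By (ii), the distance from $F(g(y))$ to $y$ is less than $(\beta-\eta)+\eta$. Thus $F\circ g\simeq\mathrm{id}$ by (iv).
\end{proof}

\begin{proposition}[From Balls to Samples]\label{prop:transfer}
Let $\M$ be a Riemannian manifold, $\beta\leq\inj(\M)$, and $0<2\eps\leq r\leq\beta-2\eps$. Suppose that $\bigcap_{x\in A}\B(x,r)$ is contractible for every non-empty finite $A\subset\M$ with $\diam A<\beta+2\eps$. Then $|\Ri_\beta(S)|\simeq\M$ whenever $d_{GH}(\M,S)<\eps$.
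\end{proposition}

\begin{proof}
Choose a correspondence of distortion $\delta<2\eps$, together with maps $\phi:\M\to S$ and $\psi:S\to\M$ whose graphs lie in it. Then
\[
|d(\psi(s),x)-d_S(s,\phi(x))|\leq\delta,\qquad\text{and in particular}\quad d(\psi(\phi(x)),x)\leq\delta.
\]
We apply Lemma~\ref{lem:rec} with $U_s=\B(\psi(s),r)$ and $\eta=2\eps-\delta$. Condition (i) holds because $\diam\psi(\sigma)<\beta+2\eps$ for each simplex $\sigma$. Condition (ii) holds because $\eta+\delta\leq r$ and $r+\delta\leq\beta-\eta$. If $U_s$ meets $\B(x,\eta)$, then $d_S(s,\phi(x))<r+\eta+\delta\leq\beta$, which is (iii). For (iv), move along the unique minimizing geodesics.
\end{proof}

\begin{corollary}[Sharp Hausmann Theorem]\label{cor:hausmann}
Let $\M\in\Class(n,\kappa,\iota)$ and $0<\beta\leq\beta'\leq\Lambda$. Then $|\Ri_\beta(\M)|\simeq\M$, and the inclusion $\Ri_\beta(\M)\hookrightarrow\Ri_{\beta'}(\M)$ is a homotopy equivalence. Moreover, the filling radius satisfies $\FillRad(\M)\geq\Lambda/2$.
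\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:rec} with $X=S=\M$, $\phi=\mathrm{id}$, and $U_s=\B(s,J(\beta))$. By Proposition~\ref{prop:balls} and $J(\beta)<\beta$, its hypotheses hold for all small $\eta$. The same $\eta$ and partition of unity serve for $\beta'$, and the two maps $g$ then commute with the inclusion.

By \cite{LMO}, $\Ri_{2t}(\M)$ is homotopy equivalent to the open $t$--neighborhood of $\M$ in $L^\infty(\M)$, compatibly with inclusions. The fundamental class is non-zero in this neighborhood for small $t$, so it remains non-zero up to $t=\Lambda/2$.
\end{proof}

In particular, if the sectional curvatures are at most $1$, then
\[
\FillRad(\M)\geq\min\big\{\tfrac13\inj(\M),\ \tfrac12\theta_n\big\}.
\]
The unit sphere gives equality \cite{Katz}. This improves the lower bound $\frac14\min\{\inj(\M),\pi\}$ of Cuerno and Guijarro \cite{CG}.

\subsection{Optimality}
Our counterexamples contain many copies of a single simplex that has no common neighbor. The next lemma converts these copies into homology. Its proof, given in the Appendix, uses the device from \cite{Majhi} of sending barycenters of faces to their centers. We call a non-empty proper subset of $\{0,\dots,k\}$ a \emph{proper face}.

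\begin{lemma}[Many Maximal Simplices]\label{lem:many}
Let $k\geq1$, and let $P^\alpha=\{p_0^\alpha,\dots,p_k^\alpha\}$, $1\leq\alpha\leq m$, be disjoint maximal $k$--simplices of a flag complex $\K$. Suppose that each proper face $\omega$ is assigned a vertex $c_\omega$ outside all the $P^\alpha$ such that
\begin{enumerate}[(i)]
\item $c_\omega$ is adjacent to $p_i^\alpha$ for all $i\in\omega$ and all $\alpha$;
\item $c_\omega$ and $c_{\omega'}$ are equal or adjacent whenever $\omega\subset\omega'$.
\end{enumerate}
Then $\dim H_k(\K;\Z_2)\geq m-1$.
\end{lemma}

\begin{lemma}[Bad Samples]\label{lem:bad}
Let $0<\delta<2\eps\leq\beta\leq E<\beta+\delta$ and $a=\beta-\delta$. Suppose that $p_0,\dots,p_k\in\M$ are at mutual distance $E$ and lie in no open ball of radius $a$. Suppose also that there are points $c_\omega\in\M$, indexed by the proper faces, with
\[
d(c_\omega,p_i)<a\quad(i\in\omega),\qquad d(c_\omega,c_{\omega'})<a\quad(\omega\subset\omega').
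\]
Then for every $m$ there is a finite metric space $S$ with $d_{GH}(\M,S)<\eps$ and $\dim H_k(\Ri_\beta(S);\Z_2)\geq m-1$.
\end{lemma}

\begin{proof}
Choose $0<\eta<\eps-\delta/2$ and a finite $\eta$--dense set $N\subset\M$ containing the points $c_\omega$. Let $S$ be the disjoint union of $N$ and $m$ copies $P^1,\dots,P^m$ of $\{p_0,\dots,p_k\}$, and let $\psi:S\to\M$ be the natural map. Call a pair of distinct points $u,v\in S$ \emph{short} if they lie in the same copy. Give a short pair the weight $d(\psi u,\psi v)-\delta=E-\delta>0$, and every other pair the weight $d(\psi u,\psi v)+\delta$. Let $d_S$ be the shortest-path metric of this weighted complete graph.

A shortest path never uses two short pairs in succession, since a single one would be cheaper. So its short pairs outnumber the others by at most one, and
\[
|d_S(u,v)-d(\psi u,\psi v)|\leq\delta.
\]
The correspondence $\{(x,u):d(x,\psi u)\leq\eta\}$ therefore has distortion at most $\delta+2\eta<2\eps$.

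A path containing pairs of both kinds has weight at least $(E-\delta)+\delta\geq\beta$. Since $E-\delta<\beta$, it follows that distinct $u,v$ are adjacent in $\Ri_\beta(S)$ exactly when they form a short pair or $d(\psi u,\psi v)<a$. Thus each $P^\alpha$ is a maximal simplex, and Lemma~\ref{lem:many} applies.
\end{proof}

\ghthm

\begin{proof}
Assume (a), and put $b=\beta+2\eps$ and $r=J(b)$. Then $0<r\leq\beta-2\eps$, so $r\geq b/2>2\eps$. Also $\beta<\iota$. Propositions~\ref{prop:balls} and~\ref{prop:transfer} give (b).

Now assume that (a) fails. It suffices to prove the last assertion. We use flat tori, round spheres, and closed hyperbolic manifolds. The last of these exist with arbitrarily large injectivity radius in every dimension $n\geq2$, by \cite{Borel} and the residual finiteness of their fundamental groups. For $n=1$, circles replace all three.

If $2\eps>\beta$, take any of these manifolds in the class. Take a fine finite net in it, and add $\beta$ to all of its non-zero distances. The resulting $S$ has $d_{GH}(\M,S)<\eps$, and $\Ri_\beta(S)$ is discrete with as many points as we wish.

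So let $2\eps\leq\beta$. We find $\delta$ and $E$ as in Lemma~\ref{lem:bad}, a manifold $\M$, and an equilateral set $Q\subset\M$ of side $E$ that lies in no open ball of radius $a=\beta-\delta$. In the first two cases below, put $E=\max\{\beta,\Lambda\}<\beta+2\eps$, and choose $\delta\in(E-\beta,2\eps)$. Note that $a<E$.

\smallskip\noindent\emph{Case 1: $\kappa>0$ and $\beta+2\eps>\Lambda=\theta_n/\sqrt\kappa$.}
Let $\M$ be the round sphere of radius $E/\theta_n\geq1/\sqrt\kappa$, which belongs to the class. Let $Q$ be the vertex set of an inscribed regular $(n+1)$--simplex. The inradius of this simplex is $1/(n+1)$ times its circumradius. Hence every point of $\M$ makes an angle at least $\theta_n$ with some vertex, that is, it is at distance at least $E$ from that vertex.

\smallskip\noindent\emph{Case 2: $\beta+2\eps>\Lambda=2\iota/3$.}
Choose $\M$ of constant curvature at most $\min\{\kappa,0\}$ whose shortest non-contractible loop has length exactly $3E$. For $\kappa\geq0$ a flat torus will do. For $\kappa<0$, shrink a manifold of curvature $\kappa$ with large injectivity radius. Then $\inj(\M)=3E/2\geq\iota$. Let $Q$ consist of three equally spaced points on that loop. A point at distance less than $E$ from all three would decompose the loop into three loops shorter than $3E$. These would all be contractible, which is impossible.

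\smallskip\noindent\emph{Case 3: $\beta+2\eps\leq\Lambda$ and $J(\beta+2\eps)>\beta-2\eps$.}
By continuity, there are $\delta\in(0,2\eps)$ and $E\in[\beta,\beta+\delta)$ with $J(E)>a$. Let $\M$ have constant curvature $\kappa$: the round sphere if $\kappa>0$, and a manifold with $\inj(\M)\geq\max\{\iota,10E\}$ otherwise. Let $Q$ be the vertex set of a regular $n$--simplex of side $E$ in $\M$. Its circumradius is $J(E)>a$.

\smallskip
In each case, let $\{p_0,\dots,p_k\}$ be a minimal subset of $Q$ that lies in no open ball of radius $a$. Then $k\geq1$. For a proper face $\omega$, let $c_\omega$ be the center of the regular simplex with vertices $p_i$, $i\in\omega$. In Case 2 it is a vertex or a midpoint. This point is the center of a smallest ball containing those vertices, so $d(c_\omega,p_i)<a$ for $i\in\omega$, by minimality. For $\omega\subset\omega'$, the point $c_\omega$ lies in the simplex spanned by $\omega'$. That simplex is contained in the smallest ball enclosing its vertices; on the sphere, this ball is smaller than a hemisphere. Hence $d(c_\omega,c_{\omega'})<a$, and Lemma~\ref{lem:bad} completes the proof.
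\end{proof}

\begin{remark}
All of these examples have $\rho(\M)=\inj(\M)/2$. Theorem~\ref{thm:gh} therefore remains an equivalence if the class is defined by $\rho(\M)\geq\iota/2$, in terms of the parameters of \cite{Majhi}.
\end{remark}

\subsection{Removing the Curvature Bound}
Convexity of balls alone implies a Jung theorem.

\begin{proposition}[Circumradius from Convexity]\label{prop:kkm}
Let $A$ be a non-empty finite subset of a Riemannian $n$--manifold $\M$ with $\diam A<b\leq\rho(\M)$, and let $r=(1-2^{-n})b$. Then $\bigcap_{x\in A}\B(x,r)$ is contractible.
\end{proposition}

\begin{proof}
Let $D=\diam A$. Intersections of balls of radius $r$ are convex, hence empty or contractible. The balls $\B(x,r)$, $x\in A$, all lie within $D+r<2\rho(\M)\leq\inj(\M)$ of one point, so they do not cover $\M$. By Proposition~\ref{prop:helly}, it suffices to find a common point of the balls about any $x_0,\dots,x_n\in A$.

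Define a continuous map $\Gamma$ from the standard $n$--simplex to $\M$ by iterated coning. Vertex $i$ goes to $x_i$. Once $\Gamma$ is defined on the face $\{0,\dots,i-1\}$, send the segment from a point $w$ of that face to vertex $i$ to the minimizing geodesic from $\Gamma(w)$ to $x_i$, at constant speed. Closed balls of radius $D$ are convex. By induction, the image therefore stays within distance $D$ of every $x_i$, and the construction is well defined.

We claim that each point $y$ in the image of an $l$--dimensional face is within $(1-2^{-l})D$ of the image of one of its vertices. This is trivial for $l=0$. For $l>0$, the point $y$ lies on a geodesic from the last vertex $x$ of the face to a point $z$ in the image of the opposite face. By induction, $d(z,x')\leq(1-2^{1-l})D$ for another vertex $x'$. Therefore
\[
d(x,y)+d(y,x')\leq d(x,z)+d(z,x')\leq(2-2^{1-l})D,
\]
and one of the two terms on the left is at most $(1-2^{-l})D$.

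So each face of the simplex is covered by the closed sets $\{w:d(\Gamma(w),x_i)\leq(1-2^{-n})D\}$ that belong to its vertices. By the Knaster--Kuratowski--Mazurkiewicz lemma, these $n+1$ sets have a common point. Its image lies in all the balls $\B(x_i,r)$.
\end{proof}

\freethm

\begin{proof}
Put $b=\beta+2\eps$ and $r=(1-2^{-n})b$. The bound on $\eps$ is equivalent to $r\leq\beta-2\eps$, and $r\geq b/2>2\eps$. Apply Propositions~\ref{prop:kkm} and~\ref{prop:transfer}.
\end{proof}

\begin{remark}\label{rem:dimension}
On the unit $n$--sphere, take $\beta+2\eps=\rho(\M)=\pi/2$. Case 3 above shows that reconstruction can fail once $4\eps>\pi/2-J(\pi/2)=\arcsin(1/\sqrt{n+1})$. The best constant in Theorem~\ref{thm:free} is thus $O(n^{-1/2})$.
\end{remark}

\section{Hausdorff Reconstruction of Euclidean Submanifolds}\label{sec:euclidean}
In this section $\M\subset\R^d$ is a smooth $n$--dimensional submanifold, and all distances and balls are Euclidean.

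\begin{definition}[Reach]
The \emph{reach} of $\M$ is the supremum of those $t$ for which every point at distance less than $t$ from $\M$ has a unique nearest point in $\M$.
\end{definition}

Suppose that the reach is at least $1$. We use two facts due to Federer \cite[Theorem 4.8]{Federer}. The nearest point map $\Pi$ is continuous on the open $1$--neighborhood of $\M$. For $z\in\M$ and a unit normal $\nu$ at $z$, the ball $\B(z+\nu,1)$ misses $\M$. Fix $0<\eps<1$ and put $q=1-\eps$. The second fact gives
\begin{equation}\label{eqn:federer}
\norm{s-(z+\nu)}\geq q\qquad\text{whenever }\operatorname{dist}(s,\M)\leq\eps.
\end{equation}

The next proposition is due to Kim et al.\ \cite{Kim}, where it appears as a nerve theorem for restricted balls and an interleaving of \v Cech complexes. A short proof is included in the Appendix.

\begin{proposition}[Restricted Balls]\label{prop:restricted}
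Let $0\leq h<q$ and $r^2=1+q^2-2h$. Let $A$ be a non-empty finite set of points within $\eps$ of $\M$. Then $\M\cap\bigcap_{s\in A}\B(s,r)$ is empty or contractible. It is non-empty if $A$ lies in an open ball of radius $\sqrt{q^2-h^2}$.
\end{proposition}

Combining this with Jung's theorem in $\R^d$ would give a radius depending on $d$. The optimal radius depends only on $n$.

\begin{proposition}[Intrinsic Dimension]\label{prop:intrinsic}
Suppose that $j_{n+1}\beta\leq q$. Put $h=\sqrt{q^2-j_n^2\beta^2}$ and $r^2=1+q^2-2h$. If $A$ is a non-empty finite set of points within $\eps$ of $\M$ and $\diam A<\beta$, then $\M\cap\bigcap_{s\in A}\B(s,r)$ is contractible.
\end{proposition}

\begin{proof}
Let $z$ minimize $\max_{s\in A}\norm{z-s}$ over $\M$, and let $R$ be the minimum. By Proposition~\ref{prop:restricted}, we need only show that $R<r$.

By the Euclidean Jung theorem, any $n+2$ points of $A$ lie in a closed ball of radius $j_{n+1}\diam A<q$. Proposition~\ref{prop:restricted} with $h=0$ and Proposition~\ref{prop:helly} then show that the sets $\M\cap\B(s,\sqrt{1+q^2})$, $s\in A$, have a common point. Hence $R^2=1+q^2-2h'$ with $h'>0$.

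By minimality, $0$ is in the convex hull of the projections to $T_z\M$ of the vectors $s-z$ with $\norm{s-z}=R$. By Carath\'eodory's theorem in $T_z\M$, some convex combination $c=\sum\lambda_is_i$ of at most $n+1$ such points has the form $c=z+t\nu$, with $t\geq0$ and $\nu$ a unit normal. Therefore
\[
R^2-t^2=\sum_i\lambda_i\norm{s_i-c}^2=\frac12\sum_{i,l}\lambda_i\lambda_l\norm{s_i-s_l}^2<j_n^2\beta^2.
\]
Averaging the square of \eqref{eqn:federer} over the $s_i$ gives $R^2-2t+1\geq q^2$, that is, $t\leq1-h'$. Thus
\[
q^2-h'^2=R^2-(1-h')^2\leq R^2-t^2<j_n^2\beta^2=q^2-h^2.
\]
So $h'>h$, and $R<r$.
\end{proof}

For the converse we need a Euclidean counterpart of Lemma~\ref{lem:bad}.

\begin{lemma}[Bad Euclidean Samples]\label{lem:badE}
Let $\M\subset\R^d$ be compact and $\beta,\eps>0$. Let $p_0,\dots,p_k$, $k\geq1$, be points at mutual distance $\beta$, each at distance less than $\eps$ from $\M$. Put
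\[
f(y)=\max_i\norm{y-p_i},\qquad O=\{y:\operatorname{dist}(y,\M)<\eps,\ f(y)>\beta\}.
\]
Suppose that $f>\beta-\eps$ on $\M$, and that there are points $c_\omega\in O$, indexed by the proper faces, with
\[
\norm{c_\omega-p_i}<\beta\quad(i\in\omega),\qquad\norm{c_\omega-c_{\omega'}}<\beta\quad(\omega\subset\omega').
\]
Then for every $m$ there is a finite $S\subset\R^{d+1}$ with $d_H(\M,S)<\eps$ and $\dim H_k(\Ri_\beta(S);\Z_2)\geq m-1$.
\end{lemma}

\begin{proof}
Each $x\in\M$ is at distance less than $\eps$ from a point of $O$: move $x$ directly away from its farthest $p_i$. By compactness, there is a finite $N\subset O$ that contains the $c_\omega$ and has $d_H(\M,N)<\eps$.

Let $p_i^\alpha=(\lambda p_i,t_\alpha)\in\R^{d+1}$ for $1\leq\alpha\leq m$. Here we first choose small distinct numbers $t_\alpha$, and then $\lambda<1$ close to $1$. We can arrange that the finitely many strict inequalities relating the $p_i$ to $N$ and to $\M$ also hold for the $p_i^\alpha$, and that
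\[
\norm{p_i^\alpha-p_l^{\alpha'}}^2=\lambda^2\beta^2+(t_\alpha-t_{\alpha'})^2>\beta^2\qquad(i\neq l,\ \alpha\neq\alpha').
\]
Let $S$ consist of $N$ and all the $p_i^\alpha$. Each set $\{p_0^\alpha,\dots,p_k^\alpha\}$ has diameter $\lambda\beta<\beta$ and is a maximal simplex of $\Ri_\beta(S)$. Lemma~\ref{lem:many} applies.
\end{proof}

\hthm

\begin{proof}
Assume (a), and rescale so that $\tau=1$. Choose $\eps'$ with $d_H(\M,S)<\eps'<\eps$, and a map $\phi:\M\to S$ with $\norm{\phi(x)-x}<\eps'$. We apply Lemma~\ref{lem:rec} to $X=\M$ with the Euclidean metric, $U_s=\M\cap\B(s,r)$, and $\eta=\eps-\eps'$. Condition (i) is Proposition~\ref{prop:intrinsic}. Since $r^2>(1-q)^2$, we have $\eta+\eps'=\eps<r\leq\beta-\eps$, and (ii) and (iii) follow from the triangle inequality. Finally $\beta<1/j_2<2$. So a segment of length less than $\beta$ with endpoints on $\M$ stays in the open $1$--neighborhood of $\M$, and projecting such segments by $\Pi$ gives (iv). This proves (b).

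Now assume that (a) fails. Keep $\beta$ fixed, and consider the two inequalities of (a) with parameters $(R,\eps_0)$ in place of $(\tau,\eps)$. If $\eps_0=0$ and the first inequality holds, then the second holds strictly, because
\begin{equation}\label{eqn:zero}
r^2=\frac{2Rj_n^2\beta^2}{R+\sqrt{R^2-j_n^2\beta^2}}\leq2j_n^2\beta^2<\beta^2.
\end{equation}
Start with $\eps_0=0$ and $R$ large, where both hold. Decrease $R$ to $\tau$, and then increase $\eps_0$ to $\eps$. At the last point of this path where both inequalities hold, we have $R\geq\tau$ and $0\leq\eps_0<\eps$, and at least one of them is an equality. From now on, put
\[
q=R-\eps_0,\qquad h=\sqrt{q^2-j_n^2\beta^2},\qquad r^2=R^2+q^2-2Rh,
\]
and note that $r>\eps_0$. Let $\M\subset\R^{n+1}\subset\R^{n+2}$ be the sphere of radius $R$ about the origin, which has reach $R$. We verify the hypotheses of Lemma~\ref{lem:badE}; taking $m$ large then contradicts (b).

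\smallskip\noindent\emph{Case 1: $r+\eps_0=\beta$.}
Here $\eps_0>0$ by \eqref{eqn:zero}. Let $p_0,\dots,p_n$ be the vertices of a regular $n$--simplex of side $\beta$ on the sphere of radius $q$. Its barycenter is $he$ for a unit vector $e$. For $x\in\M$, the mean of the numbers $\norm{x-p_i}^2$ is $R^2+q^2-2h\langle x,e\rangle\geq r^2$. So $f\geq r>\beta-\eps$ on $\M$.

The point $z=Re$ is at distance $r$ from every $p_i$. For $\eps_1\in(\eps_0,\eps)$, put
\[
y_i=z+\eps_1(z-p_i)/r.
\]
Then $\norm{y_i-p_i}=r+\eps_1>\beta$, so $y_i\in O$. In the limit $\eps_1=\eps_0$, the strict triangle inequality gives $\norm{y_i-p_l}<r+\eps_0=\beta$ for $l\neq i$, and $\norm{y_i-y_l}\leq2\eps_0<\beta$. Both bounds by $\beta$ persist for $\eps_1$ close to $\eps_0$. Take $c_\omega=y_i$, where $i$ is the least index not in $\omega$.

\smallskip\noindent\emph{Case 2: $r+\eps_0<\beta$ and $j_{n+1}\beta=q$.}
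Here $h=q/(n+1)$. Let $p_0,\dots,p_{n+1}$ be the vertices of a regular $(n+1)$--simplex inscribed in the sphere of radius $q$. Its side is $\beta$. Each $x\in\M$ makes an angle at least $\theta_n$ with some $p_i$, so
\[
f(x)^2\geq R^2+q^2+\frac{2Rq}{n+1}\geq\frac{2(n+2)}{n+1}q^2=\beta^2.
\]
Let $z_\omega\in\M$ be the radial projection of the barycenter of the proper face $\omega$. For $i\in\omega$, the angle between $z_\omega$ and $p_i$ is at most $\arccos(1/(n+1))$, whence $\norm{z_\omega-p_i}\leq r<\beta$. For $i\in\omega\subset\omega'$, the convexity of spherical caps smaller than a hemisphere gives
\[
\norm{z_\omega-z_{\omega'}}\leq\norm{z_{\{i\}}-z_{\omega'}}\leq\eps_0+r<\beta.
\]
Obtain $c_\omega$ by moving $z_\omega$ slightly away from its farthest vertex. Then $c_\omega\in O$, and the strict bounds by $\beta$ persist.
\end{proof}

\begin{remark}
Let $\tau=1$. Condition (a) holds for all $n$ exactly when it holds with $1/\sqrt2$ in place of $j_n$ and $j_{n+1}$. Write $\gamma=\beta-2\eps$. Squaring twice turns this condition into
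\[
0<\gamma<\sqrt2,\qquad\eps\leq\frac{\gamma(2-\gamma^2)}{2(\gamma^2+2\gamma+2)}.
\]
The right side is largest at the positive root $\gamma\approx0.6085$ of $\gamma^4+4\gamma^3+8\gamma^2=4$, where it equals $0.1382\ldots$ This is the optimal dimension-free ratio of noise to reach.
\end{remark}

\section{Conclusion}
Theorems~\ref{thm:gh} and~\ref{thm:h} describe all scales and noise levels at which the Vietoris--Rips complex is guaranteed to recover a manifold from the classes considered. In both settings, failure is caused by a single equilateral configuration. Either it is wide enough to surround a topological feature, or noise deprives it of a common neighbor.

Some questions remain. The best curvature-free constant in Theorem~\ref{thm:free} lies between $1/(2^{n+2}-2)$ and $O(n^{-1/2})$, and we do not know its order of magnitude. Relatedly, Theorem~\ref{thm:gh} does not use any part of the injectivity radius in excess of $\pi/\sqrt\kappa$, and we have not determined the exact region for the smaller classes in which such an excess is prescribed. It would also be interesting to know whether the persistent theorem of \cite{OW} extends to the scale $\Lambda$.

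\appendix
\section{Additional Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:hinge}]
A point on the side $xx'$ is joined to $y$ by two arcs of the triangle, and one of them has at most half the perimeter. So the side lies in $\B(y,\iota)$. On this ball, $\exp_y^{-1}$ followed by the exponential map of the model space does not increase lengths, by the Rauch comparison theorem. It maps the side to a curve joining the other two vertices of the model triangle.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:helly}]
Assume that any $n+1$ of the sets meet but that not all of them do. Take a minimal subfamily with empty intersection. It has $m\geq n+2$ members, and its nerve is the boundary of an $(m-1)$--simplex. By the nerve theorem, its union $W$ has $H_{m-2}(W;\Z_2)\neq0$. An open subset of $\M$ has no homology above degree $n$, and it has none in degree $n$ unless it is all of $\M$. Hence $m=n+2$ and $W=\M$. This proves both assertions.
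\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
Let $\K^\circ$ be the subcomplex obtained by deleting the $m$ maximal simplices $P^\alpha$ and keeping their proper faces. Let $\partial\Delta$ be the complex of proper faces of $\{0,\dots,k\}$. By (ii) and the flag property, $\omega\mapsto c_\omega$ is a simplicial map $c:\sd\partial\Delta\to\K^\circ$. Let $e_\alpha:\partial\Delta\to\K^\circ$ be the simplicial map $i\mapsto p_i^\alpha$.

Fix $\alpha$, and assign to a chain $\omega_0\subsetneq\dots\subsetneq\omega_l$ the closed star of $e_\alpha(\omega_0)$ in $\K^\circ$. This is a contractible carrier. The star contains $e_\alpha(\omega_l)$. By (i) and (ii), it also contains $\{c_{\omega_0},\dots,c_{\omega_l}\}$. So $e_\alpha\simeq c$ for every $\alpha$, and the cycles $\partial P^\alpha$ are all homologous in $\K^\circ$. In the exact sequence
\[
H_k(\K;\Z_2)\longrightarrow H_k(\K,\K^\circ;\Z_2)\cong\Z_2^m\longrightarrow H_{k-1}(\K^\circ;\Z_2),
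\]
the second map therefore has rank at most one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:restricted}]
Put $a=1-h\in(0,1]$, so that $r^2=q^2+2a-1$ and $r^2-a^2=q^2-h^2$. Let $Y=\{y:\operatorname{dist}(y,\M)\geq a\}$. Moving along normal rays shows that $\operatorname{dist}(w,Y)=\max\{a-\operatorname{dist}(w,\M),0\}$. For $s\in A$, define
\[
\Omega_s=\big\{w\in\R^d:\norm{w-s}^2-\operatorname{dist}(w,Y)^2<q^2-h^2\big\}.
\]
The function on the left is the supremum over $y\in Y$ of the affine functions $\norm{w-s}^2-\norm{w-y}^2$. Hence $\Omega_s$ is convex. It contains $\B(s,\sqrt{q^2-h^2})$, and $\Omega_s\cap\M=\B(s,r)\cap\M$.

Let $w\in\Omega_s$ and $t=\operatorname{dist}(w,\M)$. If $t\geq a$, then $\norm{w-s}<q$, so $t<q+\eps=1$. Thus $t<1$ in every case, and we can write $w=z+t\nu$ with $z=\Pi(w)$ and $\nu$ a unit normal. Expanding the squares and using \eqref{eqn:federer}, we get
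\begin{align*}
(1-t)\norm{s-z}^2&=\norm{s-w}^2+t(1-t)-t\norm{s-(z+\nu)}^2\\
&<r^2-a^2+(a-t)^2+t(1-t)-tq^2=(1-t)r^2.
\end{align*}
So $\Pi$ maps $\Omega_s$ into $\B(s,r)\cap\M$. It therefore retracts the convex set $\bigcap_{s\in A}\Omega_s$ onto $\M\cap\bigcap_{s\in A}\B(s,r)$, and both assertions follow.
\end{proof}

\end{document}
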